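\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{statement}[theorem]{Statement}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\gR}{\mathfrak{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\adj}{adj}

\title{Hyperbolic equations of arbitrary order compatible with the Krichever--Novikov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\noindent\hrulefill
\par\noindent{\bf Abstract.}\quad
All hyperbolic equations $\partial_x^nu_y=f$ admitting the Krichever--Novikov equation as a symmetry are described, for every $n$. Each of them has a zero curvature representation, and each irreducible one has an infinite hierarchy of symmetries. In the nondegenerate case, irreducible equations exist exactly in the orders $3,5,7,9,10,11,\dots$, and those of even order are non-isospectral. In this case the Adler--Shabat family is shown to exhaust the third order, and all consistent pairs are found.
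\medskip

\noindent Keywords: hyperbolic equation, negative symmetry, B\"acklund variables, Krichever--Novikov equation, variable spectral parameter
\medskip

\noindent MSC: 35L75, 37K10, 37K30, 37K35
\par\noindent\hrulefill

\section{Introduction}

The equations of sine-Gordon type are the first members, $n=1$, of the sequence of hyperbolic equations
\begin{equation}\label{H}
 \partial_x^nu_y=f(x,y,u,u_x,\dots,\partial_x^nu,\ u_y,u_{xy},\dots,\partial_x^{n-1}u_y)
\end{equation}
of order $n+1$. Second order equations with third order symmetries were classified by Meshkov and Sokolov \cite{MS}. Their list contains no partner for the generic Krichever--Novikov equation \cite{KN}
\begin{equation}\label{KN}
 u_t=K=u_{xxx}-\frac{3(u_{xx}^2-r(u))}{2u_x},\qquad \deg r\le4.
\end{equation}
Adler and Shabat \cite{AS} found such a partner in the third order. It results from eliminating $v$ from the system
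\begin{equation}\label{AS}
 u_xv_x=h,\qquad u_{xy}=\frac{u_x}{h}\bigl(h_uu_y+c(hh_{uv}-h_uh_v)\bigr),
\end{equation}
where $h(u,v)$ is a biquadratic polynomial with $h_v^2-2hh_{vv}=r(u)$.

Equations of this kind are now called negative symmetries. For equation (\ref{KN}), they were later derived from squared eigenfunctions \cite{A1} and from compatible lattices \cite{A2,Kol}. Symmetry hierarchies of two other third order equations were studied in \cite{RS}. One can also regard (\ref{H}) as a generalized invariant manifold in the sense of \cite{HKS}. These works supply constructions. To our knowledge, it was not known whether (\ref{AS}) is the only possibility even for $n=2$.

In this paper we find all equations (\ref{H}) compatible with (\ref{KN}), for every $n$ and every $r$, with no ansatz for $f$.

Section \ref{s:def} gives the definitions. In section \ref{s:B} we prove that every compatible equation can be written in a multicomponent version of the B\"acklund variables of \cite{AS}. Section \ref{s:gen} contains the main result, Theorem \ref{th:main}: compatible equations correspond to finite-dimensional invariant manifolds of one explicit linear action of a Lie algebra. This algebra is known from the theory of the Landau--Lifshitz equation \cite{Hol}, and its role in the prolongation structure of (\ref{KN}) was established by Igonin and Martini \cite{IM}, see also \cite{IMa}. In section \ref{s:sym} we show that, for irreducible equations, the single symmetry (\ref{KN}) implies an infinite hierarchy.

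Sections \ref{s:ell} and \ref{s:3} deal with the case of simple zeroes of $r$. Besides the expected superpositions of negative flows, the answer contains equations with a variable spectral parameter in the sense of \cite{BZM}. They first appear in order 10. In the third order we prove that nothing exists beyond (\ref{AS}), whose parameters may depend on $y$, and we list the consistent pairs.

\section{Hyperbolic equations of higher order}\label{s:def}

All functions are complex analytic, and all considerations are local, near a generic point. We write $u_j=\partial_x^ju$, $\partial_j=\partial/\partial u_j$, $U=u_y$ and $U_j=\partial_x^ju_y$. The prime denotes $\partial/\partial u$. An expression is of order $\le m$ if it does not contain $u_j$ with $j>m$.

Equation (\ref{H}) defines the total derivative $D=D_x$ on functions of the variables
\begin{equation}\label{vars}
 x,\ y,\ U,\dots,U_{n-1},\ u,u_1,u_2,\dots
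\end{equation}
Equation (\ref{KN}) defines the derivation $D_t$ by $D_tx=D_ty=0$, $D_tu_j=D^jK$ and $D_tU_j=D^jK_*U$ for $j<n$, where
\[
 K_*=D^3-\frac{3u_2}{u_1}D^2+\frac{3(u_2^2-r)}{2u_1^2}D+\frac{3r'}{2u_1}.
\]

\begin{definition}
Equation (\ref{H}) is compatible with (\ref{KN}) if $[D,D_t]=0$, that is, $D_tf=D^nK_*U$. It is irreducible if every function $I$ of the variables (\ref{vars}) with $DI=0$ depends on $y$ only.
\end{definition}

\begin{definition}
Consider a system
\begin{equation}\label{B}
 u_y=U(y,u,w),\qquad u_xw^i_x=X^i(y,u,w),\quad i=1,\dots,n.
\end{equation}
For it, $D=\hat D+u_1^{-1}X$, where $\hat D=\partial_x+\sum u_{j+1}\partial_j$ and $X=\sum X^i\partial/\partial w^i$. The system represents equation (\ref{H}) in B\"acklund variables if $U,DU,\dots,D^{n-1}U$ are independent as functions of $w$, and elimination of $w$ turns $U_n=D^nU$ into (\ref{H}).
\end{definition}

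The following observation will be used several times.

\begin{statement}\label{st:split}
Let a finite set $\theta$ of functions of $x,y,w,u,u_1,\dots$ satisfy $\hat D\theta=\Phi/u_1$, where $\Phi$ is expressed through $y,w,u,\theta$ and $\partial\theta/\partial w$. Then $\theta=\theta(y,w)$ and $\Phi=0$.
\end{statement}
\begin{proof}
If $u_k$ with $k\ge1$ were the highest derivative in $\theta$, then $u_{k+1}$ would occur on the left only. Hence $\theta_x+u_1\theta_u=\Phi/u_1$, and we separate the powers of $u_1$.
\end{proof}

In particular, the first integrals of (\ref{B}) are the functions $I(y,w)$ such that $XI=0$ for all $u$. Applying the statement to the transition functions between two representations (\ref{B}) of one equation, we see that they differ by a change $\tilde w=\theta(y,w)$.

\section{Existence of the B\"acklund variables}\label{s:B}

\begin{theorem}\label{th:B}
Equation (\ref{H}) is compatible with (\ref{KN}) if and only if it has a representation (\ref{B}) in which $X$ and $U$ are polynomials in $u$ of degree at most $2$ and
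\begin{gather}
\label{XX} [X,[X,X']]=rX'-\tfrac12r'X,\\
\label{XU} XU=0,\qquad X'U'=0,\qquad X^2U'=rU'-\tfrac12r'U.
\end{gather}
\end{theorem}
\begin{proof}
Assume compatibility. Regard the space (\ref{vars}) as a bundle over the space of $u,u_1,\dots$, with fibre coordinates $\omega=(x,y,w)$. Then
\[
 D=\sum u_{j+1}\partial_j+A,\qquad D_t=\sum D^j(K)\partial_j+B
\]
with vertical vector fields $A$ and $B$. Call the coordinates $m$-adapted if $A$ is of order $\le m$ and $U_j=D^jU$ is of order $\le j$ for all $j\ge0$. The coordinates $w=(U,\dots,U_{n-1})$ are $n$-adapted.

Take $m$-adapted coordinates, $m\ge1$. For a vertical field $Z$ put $\nabla Z=[D,Z]$ and $Z_j=[\partial_j,Z]$. The condition $[D,D_t]=0$ reads $\nabla B=\sum_{j\le m}D^j(K)A_j$. Define fields $Z$ and $P$ of order $\le m$ by
\[
 \nabla A_m-A_{m-1}=u_{m+1}Z+P,\qquad Z=A_{mm}.
\]
Applying $\partial_m$ and using $[\partial_m,D]=\partial_{m-1}+A_m$, we get $\nabla Z=u_{m+1}Z_m+P_m$. The substitution
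\begin{equation}\label{BC}
 B=D^{m-1}(K)A_m-\tfrac12u_{m+1}^2Z-u_{m+1}P+C
\end{equation}
transforms the condition into
\begin{multline}\label{C}
 \nabla C=\tfrac12u_{m+1}^2\nabla Z+u_{m+1}\nabla P\\
 -D^{m-1}(K-u_3)\,(u_{m+1}Z+P)+\sum_{j\le m-2}D^j(K)A_j.
\end{multline}
The right hand side is of order $\le m+1$. Hence $C$ is of order $\le m$ and $\nabla C$ is affine in $u_{m+1}$. Therefore the expression
\begin{equation}\label{aff}
 \tfrac12u_{m+1}^3Z_m+\tfrac32u_{m+1}^2P_m-D^{m-1}(K-u_3)\,(u_{m+1}Z+P)
\end{equation}
must be affine in $u_{m+1}$.
\smallskip

{\it Step 1: lowering of $m$.} Let $m\ge2$. Then $D^{m-1}(K-u_3)=-3u_2u_{m+1}/u_1$ up to terms of order $\le m$, and (\ref{aff}) gives $Z_m=0$ and $P_m=-2u_2Z/u_1$. This means that $u_1^2Z$ commutes with $D$. Moreover, $ZU=\partial_m^2U_1=0$. So $Z$ annihilates $x$, $y$ and all $U_j$, and thus $Z=0$.

The field $E=[\partial_m,D]=\partial_{m-1}+A_m$ is now of order $\le m-1$. Take as new coordinates $\tilde\omega$ its first integrals which equal $\omega$ on a hyperplane $u_{m-1}={\rm const}$. Then $\partial_mD\tilde\omega=E\tilde\omega=0$. The functions $x$, $y$ and $U_j$ with $j\le m-2$ are annihilated by $E$, so their expressions do not change. Hence the new coordinates are $(m-1)$-adapted. By repetition we arrive at $m=1$.
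\smallskip

{\it Step 2: the field $A$.} For $m=1$, expression (\ref{aff}) gives $\partial_1(u_1^3Z)=0$ and $\partial_1(u_1P)=0$. The first equation means that $A=X/u_1+Y+u_1V$, with fields of order $0$. Since $Ax=1$ and $Ay=0$, these fields annihilate $x$ and $y$, except that $Yx=1$. Passing to first integrals of $\partial_0+V$, we make $V=0$. Then
\[
 u_1P=-2X'-u_1Y'+[X,Y]/u_1,
\]
whence $Y'=0$ and $[X,Y]=0$. So we can choose $w$ such that $Y=\partial/\partial x$ and $X$ does not depend on $x$. Equation (\ref{C}) becomes
\[
 \nabla C=-u_2\Bigl(2X''+\frac{2[X,X']}{u_1^2}+\frac{3rX}{u_1^4}\Bigr)+\frac{3rX'}{u_1^2}.
\]
The terms with $u_2$ give
\begin{equation}\label{C0}
 C=-2u_1X''+\frac{2[X,X']}{u_1}+\frac{rX}{u_1^3}+W
\end{equation}
with $W$ of order $0$. The remaining terms are
\[
 -2u_1^2X'''+\frac{2[X,[X,X']]+r'X-2rX'}{u_1^2}+u_1W'+[Y,W]+\frac{[X,W]}{u_1}=0.
\]
This implies $X'''=0$ and (\ref{XX}).
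\smallskip

{\it Step 3: the function $U$.} It remains to use $D_tU=K_*U$. We have $U_1=u_1U'+YU+XU/u_1$. By (\ref{BC}), the coefficient of $u_2^2$ in $K_*U-D_tU$ is
\[
 \frac32\Bigl(\partial_1^2U_1-\frac{\partial_1U_1}{u_1}+\frac{U_1}{u_1^2}\Bigr)=\frac{3YU}{2u_1^2}+\frac{6XU}{u_1^3}.
\]
Hence $XU=YU=0$. Then $U_1=u_1U'$, $U_2=u_2U'+u_1^2U''+XU'$ and
\begin{align*}
 K_*U&=KU'-\frac{2u_2}{u_1}XU'+u_1^3U'''+u_1(2XU''+X'U')\\
 &\qquad+\frac{1}{u_1}\bigl(X^2U'-3rU'+\tfrac32r'U\bigr),\\
 D_tU&=KU'+\frac{2u_2}{u_1}X'U-2u_1X''U+\frac{2}{u_1}XX'U+WU.
\end{align*}
Differentiation of $XU=0$ gives $X'U=-XU'$ and $X''U=-2X'U'-XU''$. So the two expressions coincide exactly when $U'''=0$, $WU=0$ and (\ref{XU}) holds.

Conversely, given $X$ and $U$, define $B$ by (\ref{BC}) and (\ref{C0}) with $m=1$ and $W=0$. The same formulas show that $[D,D_t]=0$ and $D_tU=K_*U$, which is the required compatibility.
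\end{proof}

Step 2 parallels the computation of the prolongation algebra in \cite{IM}. What we have to solve in addition is system (\ref{XU}).

\section{The general compatible equation}\label{s:gen}

Equip $\CC^3$ with the standard bilinear scalar product and the cross product. The vector $\nu(u)=\bigl(\frac i2(u^2-1),\frac12(u^2+1),-iu\bigr)$ satisfies
\[
 \nu\times\nu'=\nu,\quad \nu\times\nu''=\nu',\quad \nu'\times\nu''=\nu'',\quad
 \ip{\nu}{\nu''}=-\ip{\nu'}{\nu'}=1,
\]
and the other scalar products of $\nu,\nu',\nu''$ vanish. We write $r=\ip{\nu}{R\nu}$ with a symmetric traceless matrix $R$, and put $p=\nu/u_1$. If a vector $a$ satisfies $\ip{p}{Da}=0$, then
\begin{equation}\label{flow}
 u_\tau=\ip{\nu}{a}\quad\text{implies}\quad p_\tau=p\times a,
\end{equation}
because $u_1p_\tau=\nu'\ip{\nu}{a}-\nu\ip{\nu'}{a}=(\nu\times\nu')\times a$.

Let $\lambda=\wp(z)=z^{-2}+\dots$ be the Weierstrass function, possibly degenerate, with $\dot\lambda^2=4\det(\lambda-R)$. The dot denotes $d/dz$. Define the odd Laurent series
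\[
 J=(\lambda-R)^{1/2}=-z^{-1}+\tfrac12zR+\dots,\qquad \mu=\det J=\tfrac12\dot\lambda.
\]
Then $J\dot J=\mu$, $\dot J^2=\lambda^2+\lambda R+\adj R$ and $\ddot J=J(2\lambda+R)$. The rule $Sa\times Sb=(\det S)S^{-1}(a\times b)$ for symmetric matrices $S$ gives
\[
 Ja\times Jb=\dot J(a\times b),\quad Ja\times\dot Jb=J(J^2a\times b),\quad \dot Ja\times\dot Jb=\dot JJ^2(a\times b).
\]
Let $\gR$ be the span of the series $\lambda^kJa$ and $\lambda^k\dot Ja$, where $k\ge0$ and $a\in\CC^3$. By these identities, $\gR$ is a Lie algebra, closed under $d/dz$ and under multiplication by $\cO=\CC[\lambda,\mu]$, and $\ip{\gR}{\gR}\subset\cO$. Elements of $\cO$ have zero residue at $z=0$. Comparison of the leading terms shows that $\gR$ is generated by the elements $Ja$ and that
\[
 \CC^3((z))=\gR\oplus\CC^3[[z]].
\]
The projection onto the second summand is denoted by $(\cdot)_+$.

Consider the space of pairs of formal series
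\[
 Q=\sum_{j\ge0}Q_jz^j,\quad Q_j\in\CC^3,\qquad \xi=\sum_{j\ge3}\xi_jz^j,\quad \xi_j\in\CC,
\]
and the linear vector fields on it
\[
 L_gQ=(Q\times g+\xi\dot g)_+,\qquad L_g\xi=0,\qquad g\in\gR.
\]
Let $\mathcal L$ be the linear span of the coordinates of this space. It contains the functions $\ell(g)=-\res\ip{Q}{g}$, $g\in\gR$, which determine $Q$, and $\gamma(F)=-\res\xi F$, $F\in\cO$. We have
\begin{equation}\label{Ll}
 L_g\ell(\tilde g)=\ell(g\times\tilde g)+\gamma(\ip{\dot g}{\tilde g}),\qquad \gamma(1)=\gamma(\lambda)=\gamma(\mu)=0.
\end{equation}
Together with the Jacobi identity, this gives $[L_g,L_{\tilde g}]=L_{g\times\tilde g}$.

\begin{statement}\label{st:univ}
Relations (\ref{XX}), (\ref{XU}) hold for $X=L_{J\nu}$ and $U=\ip{\nu}{Q_0}$. This solution is universal: the module $\mathcal L$ is generated by the coefficients of $U$ under the action of the coefficients of $X$, and (\ref{XX}), (\ref{XU}) are its defining relations.
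\end{statement}
\begin{proof}
We have $U=\ell(J\nu)$ and $J\nu\times(J\nu\times J\nu')=rJ\nu'-\frac12r'J\nu$. So the relations follow from (\ref{Ll}). Here the arguments of $\gamma$ are multiples of $\mu$ and the function $\ip{\nu}{\dot J^2\nu}$, which is affine in $\lambda$.

Let $\mathcal M$ be the module defined by these generators and relations. Write $X=X_\nu$ and $U=m_1(\nu)$, where $X_a$ and $m_1(a)$ are linear in $a\in\CC^3$. Assigning degree 1 to $X_a$ and $m_1(a)$ defines a filtration $\mathcal M_k$. In the associated graded module, the relations hold with $r=0$. We claim that this graded module has elements $m_k(a)$ and $c_k$ of degree $k$, with $c_1=c_2=0$, such that
\begin{equation}\label{gr}
 X_am_k(b)=m_{k+1}(a\times b)+\ip abc_{k+1},\qquad X_ac_k=0.
\end{equation}

A symmetric bilinear form vanishing at all $(\nu,\nu)$ is proportional to the scalar product. So the existence of $m_{k+1}$ and $c_{k+1}$ is equivalent to $Xm_k(\nu)=0$. For $k=1$ this is $XU=0$, and $X'U'=0$ gives $c_2=0$. For $k=2$ this is $X^2U'=0$.

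Let $k\ge3$, and let (\ref{gr}) hold for smaller indices. Apply the relation
\[
 XXX'-2XX'X+X'XX=0
\]
to $m_{k-2}(\nu')$. The three terms are $0$, $2Xm_k(\nu)$ and $0$, which proves the first formula (\ref{gr}). Now apply the relation to $m_{k-2}(\nu'')$. The terms are $m_{k+1}(\nu)+Xc_k$, $2Xc_k$ and $-m_{k+1}(\nu)$, which proves the second one.

Thus $\dim\mathcal M_k\le4k-2$ for $k\ge2$. On the other hand,
\[
 L_{Ja}Q_j=a\times Q_{j+1}+\xi_{j+2}\,a+\dots,
\]
where $\xi_2=0$ and the dots contain only earlier coefficients of $Q$ and $\xi$. So the image of $\mathcal M_k$ in $\mathcal L$ is spanned by the components of $Q_0,\dots,Q_{k-1}$ and by $\xi_3,\dots,\xi_k$. Its dimension is $4k-2$, hence $\mathcal M\to\mathcal L$ is an isomorphism.
\end{proof}

\begin{definition}
An invariant family of dimension $n$ is a pair $(Q,\xi)$ with coefficients depending on $y,w^1,\dots,w^n$, such that for each $y$ the map $w\mapsto(Q,\xi)$ is an immersion and all fields $L_g$ are tangent to its image. The dimension of the orbit of a point is the dimension of the span of all $L_g$ at this point.
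\end{definition}

\begin{theorem}\label{th:main}
Let $r$ be any polynomial of degree at most $4$. Then:

1) equations (\ref{H}) compatible with (\ref{KN}) are in one-to-one correspondence with invariant families of dimension $n$, taken up to the choice of the parameters $w$. The equation is represented by the restriction to the family of the system
\begin{equation}\label{S}
 u_y=\ip{\nu}{Q_0},\qquad u_xQ_x=Q\times J\nu-J(Q_0\times\nu)+\xi\dot J\nu,\qquad \xi_x=0;
\end{equation}

2) the equation is irreducible if and only if, for each $y$, the family is an open part of one orbit;

3) the orbit of $(Q,\xi)$ is finite-dimensional if and only if $\xi$ and the components of $J^{-1}Q$ are rational functions of $\lambda,\mu$;

4) the equation has the zero curvature representation
\begin{equation}\label{ZC}
 (D_y+\xi\partial_z)(Jp)=DQ+Jp\times Q.
\end{equation}
\end{theorem}
\begin{proof}
1) Take the representation of a compatible equation given by Theorem \ref{th:B}. By Statement \ref{st:univ}, there is a unique linear map from $\mathcal L$ to functions of $y,w$ which sends $\ip{\nu}{Q_0}$ to $U$ and intertwines $L_{J\nu}$ with $X$. The images of the coordinates form series $Q,\xi$ satisfying (\ref{S}). All $U_j$ are expressed through these series and $u,u_1,\dots$, so $w\mapsto(Q,\xi)$ is an immersion. The family is unique because the B\"acklund variables are unique up to changes $\tilde w=\theta(y,w)$.

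Conversely, an invariant family gives a system (\ref{B}) satisfying (\ref{XX}), (\ref{XU}). We must show that $w$ can be eliminated. Let $\Sigma$ be the span of the differentials $d_wU_j$, $j\ge0$. It is invariant under $\hat D+u_1^{-1}{\rm Lie}_X$. After renumbering the $w^i$, it has a basis
\[
 dw^i+\sum_{l>k}\theta^i_l\,dw^l,\qquad i=1,\dots,k,
\]
and the invariance is a system for $\theta$ of the form considered in Statement \ref{st:split}. So $\Sigma$ does not depend on $u,u_1,\dots$ and is invariant under all $L_{Ja}$. It contains the components of $d_wQ_0$, and hence the differentials of all functions from $\mathcal L$. Since the family is immersed, $k=n$.

If some $d_wU_j$ is a combination of the preceding differentials, then so are all the following ones. Hence the first $n$ of them are independent. As $U_j$ is of order $\le j$, elimination gives an equation of the form (\ref{H}), which is compatible by Theorem \ref{th:B}.

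2) The first integrals are the functions of $y,w$ annihilated by all $L_g$. So the claim follows from the Frobenius theorem.

3) Let the orbit be finite-dimensional. For each basis vector $e_\alpha$ there is a polynomial $F_\alpha\ne0$ such that $L_{g_\alpha}$ vanishes at $(Q,\xi)$, where $g_\alpha=F_\alpha(\lambda)Je_\alpha$. In other words,
\[
 Q\times g_\alpha+\xi\dot g_\alpha\in\gR.
\]
The scalar product with $g_\alpha$ gives $\xi\ip{\dot g_\alpha}{g_\alpha}\in\cO$, where the second factor is a nonzero element of $\cO$. Thus $\xi$ is rational. The scalar product with $Je_\beta$ then shows that $\ip{\dot JQ}{e_\alpha\times e_\beta}$ is rational, and $\dot JQ=\mu J^{-1}Q$.

Conversely, for a rational pair there is a polynomial $F(\lambda)\ne0$ with $FQ\in\gR$ and $F\xi\in\cO$. For fixed $F$, these conditions define an invariant linear space. It is finite-dimensional, since the poles of $FQ$ and $F\xi$ at $z=0$ are of order at most $2\deg F$.

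4) The relation $XU=0$ means that $\ip{p}{DQ_0}=0$. So $p_y=p\times Q_0$ by (\ref{flow}), and (\ref{ZC}) is the second equation (\ref{S}).
\end{proof}

\begin{example}
For the Schwarz--KdV equation, $r=0$, we have $J=-1/z$. The pairs with $Q=Q_0$ and $\xi=0$ are then fixed points, so any curve $Q_0(w)$ is an invariant family. The curves with $u_y=w(u^2+1)$, $u_y=u^2+w$ and $u_y=(u+w)^2$ give
\[
 u_{xy}=\frac{2uu_xu_y}{u^2+1},\qquad u_{xy}=2uu_x,\qquad u_{xy}=2u_x\sqrt{u_y}.
\]
These are the three second order equations quoted for this case in \cite{A2}.\qed
\end{example}

\section{Higher symmetries}\label{s:sym}

We first recall the construction of the Krichever--Novikov hierarchy, following the usual scheme \cite{DS}. Let $S=u_3/u_1-\frac32u_2^2/u_1^2$. The vectors
\[
 p,\qquad p_1=Dp,\qquad p_2=Dp_1+Sp=u_1\nu''-\frac{u_2}{u_1}\nu'+\frac{u_2^2}{2u_1^3}\nu
\]
have the same scalar and cross products as $\nu,\nu',\nu''$, and $Dp_2=-Sp_1$. Put $\nabla_x=D+Jp\,\times$. We look for a series $M=\alpha p+z\beta p_1+z\chi p_2$ with $\nabla_xM=0$ and $\ip MM=2z$. The components of $\nabla_xM$ along $p$ and $p_1$, and the normalization, give
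\begin{equation}\label{M}
\begin{gathered}
 \beta=D\alpha-zS\beta+O(z),\qquad
 \chi=\alpha+z\Bigl(D\beta-S\chi-\frac{r\alpha}{2u_1^2}\Bigr)+O(z^2),\\
 \alpha\chi=1+\tfrac12z\beta^2.
\end{gathered}
\end{equation}
The omitted terms are linear in $\alpha,\beta,\chi$, with coefficients of order $\le2$. These equations determine Taylor series recursively from $\alpha_0=\chi_0=1$. The component along $p_2$ then vanishes too, since $\ip{M}{\nabla_xM}=0$ and $\alpha\ne0$.

Any Laurent series in the kernel of $\nabla_x$ which is orthogonal to $M$ is zero. Indeed, its coefficients at the lowest power of $z$ in $(\alpha,\beta,\chi)$ satisfy $\beta=D\alpha$, $\chi=\alpha$ and $\alpha+\chi=0$.

From (\ref{M}) we get $\alpha_1=-\chi_1=\frac12S+r/(4u_1^2)$. For $j\ge2$ we get $\alpha_j=-\chi_j=-\frac12D^2\alpha_{j-1}$ up to terms of order $\le2j$. The flows of the hierarchy are the coefficients of the series $\ip{J\nu}{M}=\sum K_jz^j$:
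\[
 K_0=-u_1,\qquad K_1=\tfrac12K,\qquad K_j=-(-\tfrac12)^ju_{2j+1}+\dots
\]

For an irreducible equation, the coefficients of $\xi$ depend on $y$ only. Let $\zeta=z+O(z^3)$ be the series found by quadratures from $\zeta_y+\xi\dot\zeta=0$, $\zeta|_{y=y_0}=z$.

\begin{theorem}\label{th:sym}
An irreducible equation (\ref{H}) compatible with (\ref{KN}) has, for every $k\ge0$, the evolutionary symmetry of order $2k+1$
\[
 u_\tau=G_k=\res\bigl(z^{-k-1}(\zeta/z)^{-k-1/2}\ip{J\nu}{M}\bigr)=K_k+\sum_{j\le k-2}c_{kj}(y)K_j.
\]
All flows $K_k$ are themselves symmetries if and only if $\xi=0$.
\end{theorem}
\begin{proof}
Let $N=z^{-k-1}(\zeta/z)^{-k-1/2}M$ and $\nabla_y=D_y+\xi\partial_z+Q\,\times$. By (\ref{ZC}), the series $\nabla_yN$ lies in the kernel of $\nabla_x$. It is orthogonal to $M$, because $\ip NN=2\zeta^{-2k-1}$. Hence $\nabla_yN=0$.

Write $N=g-C$, where $C=-N_+=C_0+zC_1+\dots$ and $g$ takes values in $\gR$. Then $\nabla_xC=\nabla_xg$ belongs to $\gR$ and has the principal part $-z^{-1}p\times C_0$. So it equals $J(p\times C_0)$. Its constant term gives $DC_0=p\times C_1$. Also, $G_k=-\res\ip{J\nu}{C}=\ip{\nu}{C_0}$. By (\ref{flow}), the flow $u_\tau=G_k$ satisfies $Jp_\tau=\nabla_xg$.

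Extend this flow to the B\"acklund variables by $w_\tau=L_gw$. The last equality, together with $[L_{Jp},L_g]=L_{Jp\times g}$, means that $[D,D_\tau]=0$. Next,
\[
 Q_\tau=(\nabla_yg)_+=(\nabla_yC)_+=\nabla_yC,
\]
so $D_\tau Q_0=D_yC_0+Q_0\times C_0$. Using $\nu=\nu\times\nu'$, we obtain
\[
 D_\tau U-D_yG_k=\ip{\nu}{C_0}\ip{\nu'}{Q_0}-\ip{\nu}{Q_0}\ip{\nu'}{C_0}+\ip{\nu}{Q_0\times C_0}=0.
\]
Thus $G_k$ is a symmetry.

If $\xi=0$, then $G_k=K_k$. If $\xi_s$ is the first nonzero coefficient of $\xi$, then
\[
 G_{s-1}=K_{s-1}-(s-\tfrac12)\,u_x\int_{y_0}^y\xi_s\,dy.
\]
The flow $b(y)u_x$ is not a symmetry unless $b$ is constant, since the linearized equation gives $b_y\bigl(u_{n+1}-\sum_{j<n}f_{U_j}u_{j+1}\bigr)=0$. So $K_{s-1}$ is not a symmetry.
\end{proof}

\section{The case of simple zeroes}\label{s:ell}

From now on, $r$ has four distinct zeroes on the projective line. A M\"obius transformation of $u$ brings it to the form $a(u^4+1)+bu^2$. Then $R$ is diagonal with distinct entries $r_\alpha$, and $J$ is diagonal with the Jacobi functions $J_\alpha=(\wp(z)-r_\alpha)^{1/2}$ as entries. Points $z$ are taken modulo the periods of $\wp$.

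By Theorem \ref{th:main}, on a finite-dimensional orbit $\xi$ is an elliptic function with a zero of order at least 3 at the origin. The vector $Q$ is meromorphic and regular at the origin. Let $z_j$ be the poles of $Q$ and $\xi$. Since $\ip Qg$ is elliptic,
\begin{equation}\label{res}
 \ell(g)=\sum_j\res_{z_j}\ip Qg .
\end{equation}
So $Q$ is determined by its principal parts.

Elements of $\gR$ take arbitrary jets at any finite set of points $z_j\ne0$. Indeed, this is true for the coordinate ring $\cO$ of the smooth affine cubic, and $J_\alpha$, $\dot J_\alpha$ have no common zeroes. Taking $Q=(g/F(\lambda))_+$, we see that the principal parts of $Q$ are arbitrary as well.

\begin{theorem}\label{th:ord}
Let $r$ have simple zeroes. Then:

1) if $\xi=0$, the dimension of the orbit is twice the number of poles of $Q$, counted with multiplicities. If $\xi\ne0$, it is at least $9$;

2) irreducible equations compatible with (\ref{KN}) exist in the orders $3$, $5$, $7$ and in every order $\ge9$, and in no other order. Those of order $\le9$ have $\xi=0$, and those of even order have $\xi\ne0$.
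\end{theorem}
\begin{proof}
The dimension of the orbit is $\sum d_j$, where $d_j$ is the rank of the map sending a Taylor series $g$ in $\varepsilon=z-z_j$ to the principal part of $Q\times g+\xi\dot g$. Let $m,s\ge0$ be the orders of the poles of $Q,\xi$ at $z_j$, and let $q,\kappa$ be their leading coefficients. There are four cases.

(a) $s=0$. The operator $\varepsilon^mQ\,\times$ on $\CC^3[[\varepsilon]]$ has zero determinant, and it has rank 2 at $\varepsilon=0$. Its Smith form is ${\rm diag}(1,1,0)$, so $d_j=2m$.

(b) $s\ge1$, $m\le s$. The regular differential operator $g\mapsto\dot g+\xi^{-1}Q\times g$ is onto. So $d_j=3s$.

(c) $s\ge1$, $m=s+1$. The map is block triangular, with diagonal blocks $k\kappa+q\,\times$, $k=0,\dots,s$. Their kernels are eigenspaces of one operator on $\CC^3$ for distinct eigenvalues. So $d_j\ge3(s+1)-3=3s$.

(d) $s\ge1$, $m\ge s+2$. The map is block triangular, with $m$ diagonal blocks $q\,\times$ of rank 2. So $d_j\ge2s+4$.

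In every case $d_j\ge3\min(s,3)$. A nonzero $\xi$ has at least three poles, counted with multiplicities. This proves 1), and hence all the restrictions in 2).

For existence, take $\xi=0$ and $Q$ with $k\ge1$ simple poles. This gives $n=2k$. Next, take $\xi=1/\mu$, which has simple poles at the three half-periods, and $Q$ with $k\ge0$ simple poles elsewhere. By (a) and (b), this gives $n=9+2k$. The order of the equation is $n+1$.
\end{proof}

\begin{example}
If all poles are simple, with residues $q_j$ and $\kappa_j$, then (\ref{S}) becomes
\begin{equation}\label{simple}
 u_y=\sum_j\ip{J(z_j)\nu}{q_j},\qquad u_xq_{j,x}=q_j\times J(z_j)\nu+\kappa_j\dot J(z_j)\nu,
\end{equation}
and the conditions on $\xi$ become
\[
 \sum\kappa_j=\sum\kappa_j\wp(z_j)=\sum\kappa_j\dot\wp(z_j)=0.
\]
On an orbit, $q_j$ is free if $\kappa_j\ne0$, and $\ip{q_j}{q_j}$ is fixed if $\kappa_j=0$. For one pole, (\ref{simple}) is a reduction of the asymmetric chiral field (see \cite{Hol}) in which the vector $p$ is isotropic.

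Three distinct points with $z_1+z_2+z_3=0$ admit nonzero constants $\kappa_j$. Elimination of $q_1,q_2,q_3$ then gives an autonomous irreducible equation of order 10. Here $\xi_3\ne0$, since $\xi$ has only three zeroes. So this equation is compatible with (\ref{KN}), but not with the fifth order flow $K_2$. It has the symmetry $K_2-\frac52\xi_3yu_x$ instead.\qed
\end{example}

\section{Third order equations and consistent pairs}\label{s:3}

For $z_0\ne0$, define the symmetric biquadratic polynomial
\begin{equation}\label{h}
 h(u,v)=\ip{J(z_0)\nu(u)}{\nu(v)}.
\end{equation}
The products of $\nu,\nu',\nu''$ listed above give
\begin{gather*}
 h_v^2-2hh_{vv}=-\ip{J\nu(u)}{J\nu(u)}=r(u),\\
 hh_{uv}-h_uh_v=\ip{\dot J\nu(u)}{\nu(v)}=\partial h/\partial z_0 .
\end{gather*}
In this section, $J$ and $\dot J$ are evaluated at $z_0$.

\begin{theorem}\label{th:3}
Let $r$ have simple zeroes. Then no equation (\ref{H}) of second order is compatible with (\ref{KN}). The compatible equations of third order are exactly those defined by (\ref{AS}) and (\ref{h}), where $z_0$ and $c$ are arbitrary functions of $y$.
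\end{theorem}
\begin{proof}
By Theorem \ref{th:ord}, every nonzero pair has an orbit of dimension at least 2. This excludes $n=1$. For $n=2$, the family consists of one orbit for each $y$, with $\xi=0$ and with a single simple pole $z_0$ of $Q$. The residue $q\ne0$ runs over a quadric $\ip qq=-c^2$. These data depend analytically on $y$, because (\ref{res}) expresses $\lambda(z_0)$, $\mu(z_0)$ and $q$ through $\ell$. Conversely, any $z_0(y)$ and $c(y)$ define an invariant family. System (\ref{simple}) reads
\begin{equation}\label{q}
 u_y=\ip{J\nu(u)}{q},\qquad u_xq_x=q\times J\nu(u).
\end{equation}
Parametrize the quadric by $q=\sigma\nu(v)+c\nu'(v)$. Then (\ref{q}) turns into
\[
 u_y=\sigma h+ch_v,\qquad u_xv_x=h,\qquad u_x\sigma_x=-\sigma h_v-ch_{vv}.
\]
Hence $u_{xy}=u_x(\sigma h_u+ch_{uv})$, and elimination of $\sigma$ gives (\ref{AS}).
\end{proof}

A consistent pair \cite{AS} is formed by an equation (\ref{H}) with $n=2$ and an equation
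\[
 u_{xyy}=\tilde f(x,y,u,u_x,u_y,u_{xy},u_{yy}),
\]
such that $D_yf=D_x\tilde f$ by virtue of both equations.

\begin{theorem}
Let $r$ have simple zeroes. Up to a change of $y$, the consistent pairs which admit the symmetry (\ref{KN}) are exactly the following, with $h$ given by (\ref{h}):
\begin{align}
\label{P1} &u_xv_x=h,\quad u_yv_y=h, && z_0={\rm const};\\
\label{P2} &u_xv_x=h,\quad v_y=0, && z_0=z_0(y)\ \text{arbitrary}.
\end{align}
\end{theorem}
\begin{proof}
The symmetry condition for the first equation of a pair involves only the variables (\ref{vars}). So this equation is (\ref{q}), and $Q_0=Jq$ by (\ref{res}). Put $s=q_y$ and $\delta=dz_0/dy$. For fixed $q$, the vector $s$ runs over an affine plane, on which $u_{yy}$ and $u_{xyy}$ are coordinates.

Differentiate $q_x=q\times Jp$ with respect to $y$. Using $Jp_y=J(p\times Jq)=\dot Jp\times q$, we get
\[
 s_x=s\times Jp+\Theta_q\dot Jp,\qquad \Theta_qa=\delta\,q\times a-q\times(q\times a).
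\]
So, on the four-dimensional manifold of pairs $(q,s)$, we have $D=\hat D+u_1^{-1}\tilde L_{J\nu}$, where
\[
 \tilde L_gq=q\times g(z_0),\qquad \tilde L_gs=s\times g(z_0)+\Theta_q\dot g(z_0).
\]
This is again an action of $\gR$, since $\Theta$ is equivariant under rotations.

The second equation of the pair defines a $D$-invariant hypersurface, which meets each plane $q={\rm const}$ in a curve. Solve it for one of the coordinates and apply Statement \ref{st:split}. We find that the hypersurface does not depend on $x,u,u_x$ and is invariant under all $\tilde L_g$. Since $g(z_0)$ and $\dot g(z_0)$ are arbitrary, it is invariant under all rotations, and under translations of $s$ along the image of $\Theta_q$. In particular, ${\rm rank}\,\Theta_q\le1$.

The operator $q\,\times$ has rank 2 and eigenvalues $0,\pm c$. So the rank condition means that $\delta=\pm c$, and we choose the sign of $c$ so that $\delta=c$. Then the image of $\Theta_q$ is spanned by $\nu(v)$, for which $q\times\nu(v)=-c\nu(v)$. Translations along $\nu(v)$ change only $\sigma_y$. Hence the hypersurface has the form $v_y=\psi(y,q)$.

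If $c\ne0$, the rotations about $q$ fix $q$ and rescale $\ip{s}{\nu(v)}=cv_y$. So $\psi=0$, which is (\ref{P2}). If $c=0$, then $z_0$ is constant and $\ip ss=-\sigma^2v_y^2$. This quantity is invariant under rotations, which are transitive on the cone. So $u_yv_y/h=\sigma v_y$ is a function of $y$. If it is zero, we get (\ref{P2}). Otherwise a change of $y$ gives (\ref{P1}).

Conversely, (\ref{P1}) is the pair whose compatibility with (\ref{KN}) is proved in \cite{AS}. For (\ref{P2}), cross differentiation gives (\ref{AS}) with $c=\delta$, so this pair is consistent. By the theorem of \cite{AS} on system (\ref{AS}), for each fixed $y$ the variable $v$ satisfies the Krichever--Novikov equation with the polynomial $h_u^2-2hh_{uu}$. Here this polynomial equals $r(v)$ and does not contain $y$. Hence $D_t$ preserves the constraint $v_y=0$.
\end{proof}

Solutions of (\ref{P2}) are the B\"acklund transforms \cite{A0} of a fixed function $v(x)$, with a parameter depending on $y$. So (\ref{P1}) is the only pair in which both B\"acklund variables evolve in $y$.

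\section{Conclusion}

We have described all hyperbolic equations (\ref{H}) with the Krichever--Novikov symmetry. For this symmetry, the B\"acklund variables and the zero curvature representation are consequences of compatibility, and so is the infinite hierarchy in the irreducible case. When the zeroes of $r$ are simple, the Adler--Shabat equation is the first member of a family indexed by the poles of $Q$ and by an elliptic function $\xi$. This function can be nonzero only from order 10 on.

Two questions remain outside this paper. Theorems \ref{th:main} and \ref{th:sym} hold for every $r$, but we have not computed the dimensions of the orbits when $r$ has multiple zeroes. Also, we have constructed the symmetries in the $x$-direction only. In the third order, the $y$-symmetries found in \cite{AS} belong to the modified Landau--Lifshitz hierarchy, and it would be interesting to find their counterparts for $\xi\ne0$.

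\end{document}
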